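# A short proof that Ricci-pinched conformally flat manifolds are compact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Cheng used the Yamabe flow to prove that a complete locally conformally flat manifold of dimension $n\ge3$, with bounded curvature and $\mathrm{Ric}\ge\varepsilon Rg>0$, is compact. We give a short elementary proof that needs no curvature bound. The second variation of arc length shows that the developing map is injective, and one integration by parts finishes the argument. We also determine, up to a constant factor, how fast $\varepsilon$ may decay at infinity.

## 1. Introduction

Manifolds are smooth, connected and without boundary, and $R$ denotes scalar curvature.

**Theorem 1.** *Let $(M^n,g)$, $n\ge3$, be complete and locally conformally flat. Suppose that $R\ge0$ and $\mathrm{Ric}\ge\varepsilon Rg$ for a constant $\varepsilon>0$. Then $M$ is compact or flat. In particular, if $\mathrm{Ric}\ge\varepsilon Rg>0$, then $M$ is compact.*

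### Previous results

Gu [13] proved the compactness statement assuming bounded nonnegative sectional curvature. Ma and Cheng [19, Theorem 1.1] assumed only bounded Ricci curvature. Their proof uses the Yamabe flow, a pinching estimate, limits of possibly collapsing rescaled flows, Chow's Harnack inequality, and Gu's exclusion of pinched expanding solitons.

Cheng [6] removed the curvature bound by constructing a Yamabe flow from initial data of possibly unbounded curvature. His result is Theorem 1, and it is the strongest previous result on this problem that I know.

In dimension three, conformal flatness is unnecessary. This was Hamilton's conjecture, proved by Ricci flow through the work of Chen–Zhu [5], Lott [18], Deruelle–Schulze–Simon [11] and Lee–Topping [16]. Deruelle, Lee, Schulze, Simon and Topping [10] proved the flat-or-compact alternative under PIC1 pinching, which for $n\ge4$ is a stronger hypothesis than Ricci pinching.

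There is also a structure theory of complete locally conformally flat manifolds with $\mathrm{Ric}\ge0$, due to Zhu [26] and Carron–Herzlich [4]. S. Ma [20] recently refined it using nonlinear potential theory. This theory rests on the Schoen–Yau injectivity theorem for the developing map, whose proof uses Green's functions of the conformal Laplacian; see [24] and the appendix of [4].

None of these results is used below.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. It consists of two observations.

1. If $\mathrm{Ric}\ge0$, injectivity of the developing map follows from the second variation inequality used in Myers' theorem, with a suitable test function.
2. If $\mathrm{Ric}\ge\varepsilon Rg\ge0$ and $e^{2f}g$ is flat, then $\Delta_pf\ge\frac\varepsilon2|\nabla f|^p$ for $p=n+\varepsilon$. Since $p>n$ and volume grows at most like $r^n$, the function $f$ is constant.

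The proof uses no flow, no convergence of manifolds, no splitting or classification theorem, and no existence or regularity theory for partial differential equations.

The method also gives the following strengthening, which to my knowledge is new. It is proved in Section 5 and is not needed for Theorem 1.

**Theorem 2.** *Let $n\ge3$, and let $\varepsilon:[0,\infty)\to(0,1]$ be continuous and nonincreasing.*

*(a) Suppose $\int_1^\infty\varepsilon(t)\,dt/t=\infty$. If $(M^n,g)$ is complete and locally conformally flat, $R\ge0$, and $\mathrm{Ric}\ge\varepsilon(d(o,\cdot))Rg$ for some $o\in M$, then $M$ is compact or flat.*

*(b) If the integral converges, then $\mathbb R^n$ carries a complete locally conformally flat metric with $\mathrm{Ric}\ge c\,\varepsilon(d(0,\cdot))Rg>0$ for some constant $c>0$.*

### Sources of the ideas

Proving injectivity through a second-order differential inequality along a curve is Nehari's method [21]. It was extended to conformal maps of manifolds by Osgood and Stowe [22]; see also [8, 9]. I have not seen it combined with the second variation inequality as it is here.

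Identity (5) below is a form of the conformal $p$-Laplace equation of Liu, Ma, Qing and Zhong [17], whose applications concern $p\le n$. The usefulness of conformal curvature conditions slightly stronger than $\mathrm{Ric}\ge0$ is familiar from the $\sigma_k$-Yamabe problem with $k>n/2$ [14, 25]. The cutoff argument is the usual Caccioppoli estimate.

## 2. Four classical facts

**(F1) The developing map** [15]. A simply connected locally conformally flat manifold of dimension $n\ge3$ admits a conformal local diffeomorphism $\Phi$ into the unit sphere $S^n\subset\mathbb R^{n+1}$. (By Liouville's theorem, conformal charts differ locally by Möbius maps, so one chart can be continued along all paths.)

**(F2) Second variation** [23]. Let $\gamma:[0,L]\to M$ be a minimizing unit-speed geodesic, and let $u$ be smooth with $u(0)=u(L)=0$. Then
$$\int_0^L\mathrm{Ric}(\gamma',\gamma')\,u^2\,dt\le(n-1)\int_0^L(u')^2\,dt .$$

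**(F3) Bishop's inequality** [23]. If $M$ is complete and $\mathrm{Ric}\ge0$, then $\operatorname{vol}B(o,r)\le\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean unit ball.

**(F4) Conformal change** [1, Theorem 1.159]. The Schouten tensor
$$A=\frac1{n-2}\Big(\mathrm{Ric}-\frac{R}{2(n-1)}\,g\Big)$$
satisfies $\mathrm{Ric}=(n-2)A+(\operatorname{tr}A)g$. The Schouten tensor of $e^{2f}g$ is $A-\nabla^2f+df\otimes df-\frac12|\nabla f|^2g$. Hence, if $e^{2f}g$ is flat,
$$\nabla^2f=A+df\otimes df-\tfrac12|\nabla f|^2g. \tag{1}$$

All derivatives, norms and volumes on $M$ refer to $g$.

We also need two algebraic bounds. If $\mathrm{Ric}\ge0$, then $0\le\mathrm{Ric}\le Rg$. The definition of $A$ therefore gives, for $n\ge3$,
$$-Rg\;\le\;A\;\le\;\frac{2n-3}{2(n-1)(n-2)}\,\mathrm{Ric}\;\le\;\frac{3}{2(n-1)}\,\mathrm{Ric}. \tag{2}$$

Finally, let $\Phi:M\to S^n$ be a conformal local diffeomorphism, and write $\Phi^*g_{S^n}=\lambda^2g$ with $\lambda>0$. For $\xi\in S^n$, stereographic projection from $\xi$ shows that the metric $|z-\xi|^{-4}g_{S^n}$ on $S^n\setminus\{\xi\}$ is flat. Here $|z-\xi|$ is the distance in $\mathbb R^{n+1}$. Pulling back by $\Phi$, we find that
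$$e^{2f}g\ \text{ is flat on }M\setminus\Phi^{-1}(\xi),\qquad\text{where}\quad e^{f}=\frac{\lambda}{|\Phi-\xi|^2}. \tag{3}$$

## 3. The developing map is injective

**Lemma 3.** *Let $(M^n,g)$, $n\ge3$, be complete with $\mathrm{Ric}\ge0$. Then every conformal local diffeomorphism $\Phi:M\to S^n$ is injective.*

*Proof.* Suppose two distinct points have the same image $\xi$, and join them by a minimizing unit-speed geodesic $\gamma:[0,L]\to M$. The set $\Phi^{-1}(\xi)$ is closed and discrete. After shortening $\gamma$, we may therefore assume that it meets this set exactly at $t=0$ and $t=L$. Put
$$u(t)=\frac{|\Phi(\gamma(t))-\xi|}{\sqrt{\lambda(\gamma(t))}} .$$
Since $(\Phi\circ\gamma)'\neq0$, we can write $\Phi(\gamma(t))-\xi=t(L-t)w(t)$ with $w$ smooth and nowhere zero on $[0,L]$. So $u$ is smooth on $[0,L]$, vanishes at the endpoints, and is positive between them.

On $(0,L)$ we have $u=e^{-f/2}\circ\gamma$, with $f$ as in (3). By (1),
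$$\begin{aligned}
\frac{u''}{u}&=-\tfrac12\nabla^2f(\gamma',\gamma')+\tfrac14\langle\nabla f,\gamma'\rangle^2\\
&=-\tfrac12A(\gamma',\gamma')+\tfrac14\big(|\nabla f|^2-\langle\nabla f,\gamma'\rangle^2\big)\;\ge\;-\tfrac12A(\gamma',\gamma').
\end{aligned}$$
Combining this with (2) and (F2) gives
$$\int_0^L(u')^2=-\int_0^Luu''\le\frac{3}{4(n-1)}\int_0^L\mathrm{Ric}(\gamma',\gamma')\,u^2\le\frac34\int_0^L(u')^2 .$$
Hence $u$ is constant, a contradiction. ∎

## 4. Proof of Theorem 1

The hypotheses pass to the universal cover, and if the cover is compact or flat, then so is $M$. We may therefore assume that $M$ is simply connected and noncompact. We must show that $g$ is flat.

By Lemma 3, the developing map $\Phi:M\to S^n$ is an injective local diffeomorphism. It is not onto, since otherwise $M$ would be diffeomorphic to $S^n$. Choose $\xi\notin\Phi(M)$. Then (3) gives a smooth function $f$ on **all** of $M$ such that
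$$e^{2f}g\ \text{ is flat.} \tag{4}$$
It suffices to prove that $f$ is constant.

At a point where $\nabla f\ne0$, put $\nu=\nabla f/|\nabla f|$. By (1),
$$\Delta f=\operatorname{tr}A-\tfrac{n-2}2|\nabla f|^2,\qquad \nabla^2f(\nu,\nu)=A(\nu,\nu)+\tfrac12|\nabla f|^2 .$$
Therefore
$$\Delta f+(n-2+\varepsilon)\nabla^2f(\nu,\nu)=(\mathrm{Ric}+\varepsilon A)(\nu,\nu)+\tfrac\varepsilon2|\nabla f|^2. \tag{5}$$
By the pinching hypothesis and (2), we have $\mathrm{Ric}+\varepsilon A\ge\varepsilon Rg-\varepsilon Rg=0$. So
$$\Delta f+(n-2+\varepsilon)\nabla^2f(\nu,\nu)\ge\tfrac\varepsilon2|\nabla f|^2. \tag{6}$$

Set $p=n+\varepsilon$. Multiplying (6) by $|\nabla f|^{p-2}$ gives
$$\Delta_pf:=\operatorname{div}\big(|\nabla f|^{p-2}\nabla f\big)\ge\tfrac\varepsilon2|\nabla f|^p. \tag{7}$$
Since $p>2$, the vector field $|\nabla f|^{p-2}\nabla f$ is $C^1$, and its derivative vanishes wherever $\nabla f=0$. Thus (7) holds everywhere.

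Fix $o\in M$ and $r>0$. Let $\eta\ge0$ be a Lipschitz cutoff that equals $1$ on $B(o,r)$, vanishes outside $B(o,2r)$, and satisfies $|\nabla\eta|\le1/r$. Multiply (7) by $\eta^p$, integrate by parts, and apply Hölder's inequality:
$$\frac\varepsilon2\int\eta^p|\nabla f|^p\le p\int\eta^{p-1}|\nabla f|^{p-1}|\nabla\eta|\le p\Big(\int\eta^p|\nabla f|^p\Big)^{1-\frac1p}\Big(\int|\nabla\eta|^p\Big)^{\frac1p}.$$
By (F3), it follows that
$$\int_{B(o,r)}|\nabla f|^p\le\Big(\frac{2p}\varepsilon\Big)^p\int|\nabla\eta|^p\le\Big(\frac{2p}\varepsilon\Big)^p2^n\omega_n\,r^{-\varepsilon}.$$
Letting $r\to\infty$ gives $\nabla f\equiv0$. By (4), $g$ is flat. ∎

## 5. Decaying pinching: proof of Theorem 2

### Part (a)

A Riemannian covering does not increase distances, and $\varepsilon$ is nonincreasing, so the hypotheses pass to the universal cover. We may again assume that $M$ is simply connected and noncompact.

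As in Section 4, we obtain $f$ satisfying (4). The pointwise inequality (6) holds with $\varepsilon=\varepsilon(r)$, where now $r=d(o,\cdot)$.

It suffices to prove that $f\le f(o)$. Indeed, the hypotheses also hold at any other base point $q$, with the function $t\mapsto\varepsilon(t+d(o,q))$. Every point is then a maximum point of $f$, so $f$ is constant.

Fix $a,K>0$ and put
$$E(t)=\frac1{2n}\int_a^t\frac{\varepsilon(s)}s\,ds .$$
Since the integral diverges, there is a unique $b>a$ with $E(b)=K$. For $a\le t<b$, define
$$\psi(t)=\int_a^t\frac{ds}{s\,(K-E(s))}.$$
Then $\psi$ is $C^2$ and $\psi'>0$. Since $E$ is Lipschitz, $\psi(t)\to\infty$ as $t\to b$. Differentiating $t\psi'=(K-E)^{-1}$ gives
$$\psi''=\frac{\varepsilon}{2n}(\psi')^2-\frac{\psi'}t. \tag{8}$$

The function $f-\psi(r)$ attains its maximum over $\{a\le r<b\}$ at some point $x$. We claim that $r(x)=a$. Suppose instead that $t=r(x)>a$.

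We use Calabi's support function [2]. Let $\gamma$ be a minimizing unit-speed geodesic from $o$ to $x$, and put $\rho=\delta+d(\gamma(\delta),\cdot)$ for $0<\delta<t$. Then $\rho\ge r$, with equality at $x$. Near $x$ the function $\rho$ is smooth and $|\nabla\rho|=1$. Laplacian comparison [23] gives $\Delta\rho(x)\le(n-1)/(t-\delta)$.

Now $f-\psi(\rho)$ has a local maximum at $x$. At this point $\nabla f=\psi'\nabla\rho\ne0$ and $\nabla^2f\le\nabla^2(\psi\circ\rho)$. Since $\nabla^2\rho(\nabla\rho,\nabla\rho)=0$, inequality (6) yields
$$\frac\varepsilon2(\psi')^2\le(n-1+\varepsilon)\psi''+\frac{n-1}{t-\delta}\,\psi' ,$$
where $\varepsilon$, $\psi'$ and $\psi''$ are evaluated at $t$. Let $\delta\to0$, and use (8) and $\varepsilon\le1$:
$$\frac\varepsilon2(\psi')^2\le\frac{n-1+\varepsilon}{n}\cdot\frac\varepsilon2(\psi')^2-\frac\varepsilon t\,\psi'<\frac\varepsilon2(\psi')^2 .$$
This contradiction proves the claim.

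Hence $f\le\max_{\{r=a\}}f+\psi(r)$ on $\{a\le r<b\}$. As $K\to\infty$, we have $b\to\infty$ and $\psi\to0$ pointwise. So $f\le\max_{\{r=a\}}f$ on $\{r\ge a\}$. Letting $a\to0$ gives $f\le f(o)$. ∎

### Part (b)

Since the integral converges, we can choose a smooth odd function $k$, positive on $(0,\infty)$, and a constant $c_1>0$ such that
$$k'(0)>0,\qquad\int_0^\infty k\le\tfrac12,\qquad k(t)\ge c_1\frac{\varepsilon(t)}t\quad\text{for }t\ge1 .$$
Let $h''=-k$, with $h(0)=0$ and $h'(0)=1$. Then $h$ is odd, and $\frac12\le h'<1$ for $t>0$. The rotationally symmetric metric
$$g=dt^2+h(t)^2g_{S^{n-1}}$$
on $\mathbb R^n$ is smooth, complete and locally conformally flat.

Its radial and tangential sectional curvatures are
$$K_1=\frac kh,\qquad K_2=\frac{1-(h')^2}{h^2}.$$
Both are positive, and both tend to $k'(0)>0$ at the origin. For $t\ge1$ we have $K_1\ge c_1\varepsilon(t)/t^2$ and $K_2\le4/t^2$. Thus $K_1\ge c_2\,\varepsilon(t)K_2$ everywhere, for some $c_2>0$.

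Finally, $\mathrm{Ric}\ge K_1g$ and $R=(n-1)\big(2K_1+(n-2)K_2\big)$. It follows that $\mathrm{Ric}\ge c\,\varepsilon(t)Rg>0$ for some $c>0$. ∎

## References

For background on the second variation formula see also [3], and for the Harnack inequality used in the earlier proofs see [7].

1. A. L. Besse, *Einstein Manifolds*, Springer, 1987.
2. E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, *Duke Math. J.* 25 (1958), 45–56.
3. M. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.
4. G. Carron and M. Herzlich, Conformally flat manifolds with nonnegative Ricci curvature, *Compos. Math.* 142 (2006), 798–810; arXiv:math/0410180.
5. B.-L. Chen and X.-P. Zhu, Complete Riemannian manifolds with pointwise pinched curvature, *Invent. Math.* 140 (2000), 423–452.
6. L. Cheng, On locally conformally flat manifolds with positive pinched Ricci curvature, arXiv:2303.06648.
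7. B. Chow, The Yamabe flow on locally conformally flat manifolds with positive Ricci curvature, *Comm. Pure Appl. Math.* 45 (1992), 1003–1014.
8. M. Chuaqui, Ricci curvature and a criterion for simple-connectivity on the sphere, *Proc. Amer. Math. Soc.* 122 (1994), 479–485.
9. M. Chuaqui and J. Gevirtz, Simple curves in $\mathbb R^n$ and Ahlfors' Schwarzian derivative, *Proc. Amer. Math. Soc.* 132 (2004), 223–230.
10. A. Deruelle, M.-C. Lee, F. Schulze, M. Simon and P. M. Topping, PIC1 pinched manifolds are flat or compact, arXiv:2603.22086.
11. A. Deruelle, F. Schulze and M. Simon, Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds, arXiv:2203.15313. See also [12].
12. A. Deruelle, F. Schulze and M. Simon, On the Hamilton–Lott conjecture in higher dimensions, arXiv:2403.00708.
13. H.-L. Gu, Manifolds with pointwise Ricci pinched curvature, arXiv:0707.0034; *Acta Math. Sci.* 30 (2010).
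14. M. Gursky and J. Viaclovsky, Prescribing symmetric functions of the eigenvalues of the Ricci tensor, *Ann. of Math.* 166 (2007), 475–531.
15. N. H. Kuiper, On conformally-flat spaces in the large, *Ann. of Math.* 50 (1949), 916–924.
16. M.-C. Lee and P. M. Topping, Three-manifolds with non-negatively pinched Ricci curvature, arXiv:2204.00504.
17. H. Liu, S. Ma, J. Qing and S. Zhong, $p$-Laplace equations in conformal geometry, arXiv:2308.02468.
18. J. Lott, On 3-manifolds with pointwise pinched nonnegative Ricci curvature, *Math. Ann.* 388 (2024).
19. L. Ma and L. Cheng, Yamabe flow and the Myers-type theorem on complete manifolds, arXiv:1003.3914.
20. S. Ma, Cohn-Vossen theory for locally conformally flat manifolds, arXiv:2606.13979.
21. Z. Nehari, The Schwarzian derivative and schlicht functions, *Bull. Amer. Math. Soc.* 55 (1949), 545–551.
22. B. Osgood and D. Stowe, A generalization of Nehari's univalence criterion, *Comment. Math. Helv.* 65 (1990), 234–242.
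23. P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.
24. R. Schoen and S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, *Invent. Math.* 92 (1988), 47–71.
25. N. S. Trudinger and X.-J. Wang, On Harnack inequalities and singularities of admissible metrics in the Yamabe problem, *Calc. Var. Partial Differential Equations* 35 (2009), 317–338.
26. S.-H. Zhu, The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature, *Pacific J. Math.* 163 (1994), 189–199.
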